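\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bh}{\mathbf H}
\newcommand{\tR}{\widetilde{\mathbf R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Spin}{\operatorname{Spin}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Spin 4--manifolds with spherical boundary]
{A short proof of Ue's theorem on spin 4--manifolds with spherical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ue computed the correction term $\delta$ that an isolated singular point adds
to the index formula for the Dirac operator, and showed that it constrains the
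acyclic and the definite spin fillings of spherical 3--manifolds. We prove
these results without the 10/8 theorem. The constraints come from an equation
for a spinor alone and a mod 2 count of zeros. The values of $\delta$ come from
attaching one 2--handle.
\end{abstract}
\maketitle

Let $S=S^3/G$ be an oriented spherical 3--manifold. A spin structure $c$ on $S$
amounts to a lift of $G\subset SO(4)$ to $\Spin(4)$, and hence to a spin
structure on the cone $D^4/G$. Let $Z$ be a closed spin $V$ 4--manifold
(orbifold) whose singularities are the vertices of cones over $(S_i,c_i)$.
Kawasaki's signature and index theorems \cite{K1,K2} give the complex index of
its Dirac operator as
\begin{equation}\label{kawasaki}
8\ind D(Z)=-\sign Z-\sum_i\delta(S_i,c_i),
\end{equation}
where the local term $\delta(S,c)$ depends only on $G$ and its lift. Ue
\cite{U1} determined $\delta(S,c)$ in all cases. He proved that it vanishes if a
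connected sum of copies of $(S,c)$ bounds a $\bq$ acyclic spin 4--manifold, and
that it is the signature of every definite spin filling when
$|\delta(S,c)|\le18$. We reprove both the theorem (Theorem \ref{main}) and the
determination of $\delta$ (\S2). Besides \eqref{kawasaki} we assume only linear
elliptic theory, the Weitzenb\"ock formula and, in \S2, standard facts on surgery
diagrams and Seifert manifolds.

The proof in \cite{U1} rests on the 10/8 theorem for $V$ manifolds
\cite{FF,Fu}, and so on equivariant $K$--theory. Our first simplification is to
solve the Seiberg--Witten equations for the connection. What remains is a cubic
equation for the spinor, and $\Pin(2)$ acts \emph{freely} on a sphere of spinors.
Reducible solutions, gauge fixing and the hypothesis $b_1=0$ disappear. The
topology needed is that a vector bundle having a section with a single transverse
zero has no nowhere vanishing section. Our second simplification concerns the
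values of $\delta$, which in \cite{U1} are found case by case from circle actions
and from the lens space formulae of \cite{FFU}. A single 2--handle gives one
formula that contains both the 44 rows of the tables in \cite{U1} and the
reciprocity law for lens spaces. Remarks \ref{gauge} and \ref{handle} name the
ideas taken from earlier work.

\section{The index of the Dirac operator when $b^+\le2$}

The group $\Pin(2)=S^1\cup jS^1$ acts on the quaternions $\bh$ by left
multiplication. Let $\tR$ be the real line on which $S^1$ acts trivially and $j$
acts by $-1$.

\begin{lem}\label{BU}
Every continuous $\Pin(2)$ equivariant map from the unit sphere $S(\bh^{n+1})$ to
$\bh^n\oplus\tR^2$ has a zero.
\end{lem}

\begin{proof}
The action on the sphere is free. Equivariant maps are therefore the sections of a
real vector bundle of rank $4n+2$ over the closed $(4n+2)$--manifold
$S(\bh^{n+1})/\Pin(2)$. The number of zeros of a transverse section is independent
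of the section mod 2, so it is enough to find one with exactly one zero. Take
\[
(x_0,x_1,\dots,x_n)\longmapsto
(x_1,\dots,x_n,\ \text{the $j$ and $k$ components of }\bar x_0\,i\,x_0).
\]
A unit quaternion $u$ satisfies $\bar uiu=i$ exactly when $u\in S^1$, and
$\bar uiu=-i$ exactly when $u\in jS^1$. So the map is equivariant, and its zeros
form the single orbit of $(1,0,\dots,0)$. It is transverse there because the Hopf
map $S^3\to S^2$, $u\mapsto\bar uiu$, is a submersion, and the $j$ and $k$
components are local coordinates on $S^2$ at $\pm i$.
\end{proof}

Sections over a $V$ manifold are invariant sections in the uniformizing charts.
Sobolev embeddings and elliptic estimates are proved in charts, so they hold as on
a manifold. So do their consequences, the spectral decomposition and Hodge theory
(see \cite{B}).

\begin{thm}\label{index}
Let $Z$ be a closed spin $V$ 4--manifold with isolated singularities. Then
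$\ind D(Z)$ is even. It is at most $0$ if $b^+(Z)\le2$, and at least $0$ if
$b^-(Z)\le2$.
\end{thm}

\begin{proof}
Fix a metric on $Z$. The spinor bundles $W^\pm$ are quaternionic, and both
$D\colon\Gamma(W^+)\to\Gamma(W^-)$ and Clifford multiplication by real forms are
$\bh$--linear. Hence the index is even. Reversing the orientation interchanges
$W^+$ and $W^-$, so we need only treat $b^+$. Suppose, for a contradiction, that
$b^+(Z)\le2$ and $\ind D(Z)>0$.

Let $\Pin(2)$ act on spinors by scalars and on real forms as on $\tR$. For
$\phi\in\Gamma(W^+)$, let $q(\phi)$ be the real self-dual 2--form such that
Clifford multiplication by $iq(\phi)$ on $W^+$ is $\phi\phi^*-\frac12|\phi|^2$.
The map $q$ is equivariant, since $\phi\phi^*+(j\phi)(j\phi)^*=|\phi|^2$. Let $\Pi$
be the orthogonal projection to the space $\mathcal H^+\cong\tR^{b^+(Z)}$ of
harmonic self-dual forms. Let $P$ be the Green operator of $d^+(d^+)^*$ followed
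by $(d^+)^*$. Then $d^+P=1-\Pi$ on self-dual forms, and $P$ is bounded from $L^p_k$
to $L^p_{k+1}$ for $1<p<\infty$. We study the equations
\begin{equation}\label{cubic}
D\phi+C(\phi)=0,\qquad \Pi q(\phi)=0,
\qquad\text{where } C(\phi)=i\,\bigl(Pq(\phi)\bigr)\cdot\phi .
\end{equation}
The cubic map $C$ is equivariant, because $q(j\phi)=-q(\phi)$ and $ij=-ji$. When
$pk>4$, multiplication is bounded on $L^p_k$, so $C\colon L^p_k\to L^p_k$ is
continuous and takes bounded sets to bounded sets. We prove two incompatible
statements about \eqref{cubic}.

\smallskip\noindent
\emph{The solutions form a bounded subset of $L^2_3$.}
An $L^2_3$ solution $\phi$ is smooth, by repeated use of elliptic regularity in
$D\phi=-C(\phi)$. Put $a=Pq(\phi)$ and $\nabla_a=\nabla+ia$. Then \eqref{cubic}
says that $\phi$ is annihilated by the Dirac operator of $\nabla_a$ and that
$d^+a=q(\phi)$. With $s$ the scalar curvature, the Weitzenb\"ock formula reads
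\[
0=\nabla_a^*\nabla_a\phi+\tfrac s4\phi+i\,d^+a\cdot\phi
 =\nabla_a^*\nabla_a\phi+\tfrac s4\phi+\tfrac12|\phi|^2\phi .
\]
At a maximum of $|\phi|^2$ we obtain, working in a uniformizing chart,
\[
0\le\tfrac12d^*d|\phi|^2
=\operatorname{Re}\langle\nabla_a^*\nabla_a\phi,\phi\rangle-|\nabla_a\phi|^2
\le-\tfrac s4|\phi|^2-\tfrac12|\phi|^4 .
\]
Thus $|\phi|^2\le\frac12\max|s|$ everywhere. This bounds $q(\phi)$, then $a$, and
then $D\phi=-C(\phi)$ in $L^8$. The elliptic estimate bounds $\phi$ in $L^8_1$. Two
more applications of it to $D\phi=-C(\phi)$ bound $\phi$ in $L^8_2$ and in
$L^8_3\subset L^2_3$.

\smallskip\noindent
\emph{There is a solution of any prescribed $L^2_3$ norm $R>0$.}
We use the $\Pin(2)$ invariant $L^2_k$ norms
$\|\phi\|_k^2=\langle(1+D^*D)^k\phi,\phi\rangle_{L^2}$ on $W^+$, and the same with
$DD^*$ on $W^-$. For $\lambda>0$, let $E_\lambda^+$ and $E_\lambda^-$ be the sums
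of the eigenspaces of $D^*D$ and of $DD^*$ with eigenvalues at most $\lambda$. Let
$\pi_\lambda$ be the orthogonal projection to $E_\lambda^-$. These spaces are
quaternionic, and $D$ matches the eigenspaces with nonzero eigenvalue. Since the
index is positive, $\dim_{\bh}E_\lambda^+>n:=\dim_{\bh}E_\lambda^-$. Apply
Lemma \ref{BU} to
\[
\phi\longmapsto\bigl(D\phi+\pi_\lambda C(\phi),\ \Pi q(\phi)\bigr)
\in E_\lambda^-\oplus\mathcal H^+\subset\bh^n\oplus\tR^2
\]
on the sphere $\|\phi\|_3=R$ in a subspace $\bh^{n+1}\subset E^+_\lambda$. We get a
zero $\phi_\lambda$, and
\[
\|\phi_\lambda\|_4^2=R^2+\|D\phi_\lambda\|_3^2\le R^2+\|C(\phi_\lambda)\|_3^2
\]
is bounded independently of $\lambda$. By Rellich's lemma, $\phi_\lambda$ converges
in $L^2_3$ along some sequence $\lambda\to\infty$. The limit has norm $R$. It solves
\eqref{cubic}, because $C$ and $\Pi q$ are continuous and the projections
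$\pi_\lambda$ converge strongly to the identity.
\end{proof}

We now pass to manifolds with boundary. If each component of a spin 3--manifold $M$
is given as a connected sum of spherical manifolds, we write $\delta(M)$ for the sum
of $\delta$ over all the summands.

\begin{prop}\label{filling}
We have $\delta(-M)=-\delta(M)$. If $M$ is the spin boundary of a compact smooth
spin 4--manifold $Y$, then
\begin{enumerate}
\item $\sign Y\equiv\delta(M)\pmod{16}$;
\item $\sign Y\ge\delta(M)$ if $b^+(Y)\le2$;
\item $\sign Y\le\delta(M)$ if $b^-(Y)\le2$.
\end{enumerate}
\end{prop}

\begin{proof}
The double of the cone over $S$ has $b^\pm=0$, so its index is zero by
Theorem \ref{index}. Then \eqref{kawasaki} gives $\delta(-S,c)=-\delta(S,c)$. Next,
close up each component of $\partial Y$ with the boundary connected sum of the cones
over its summands, with reversed orientation. The caps are contractible and are
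glued along rational homology spheres, so the resulting spin $V$ manifold $Z$ has
$b^\pm(Z)=b^\pm(Y)$. By \eqref{kawasaki}, $8\ind D(Z)=\delta(M)-\sign Y$. Now apply
Theorem \ref{index}.
\end{proof}

Taking $Y$ to be a mapping cylinder, we see in particular that $\delta$ is preserved
by orientation preserving spin diffeomorphisms.

\begin{rem}\label{gauge}
Theorem \ref{index} is the case of small $b^\pm$ in the theorem of Fukumoto and
Furuta \cite{FF}. For manifolds it goes back to Donaldson \cite{D}, and the idea of
proving it from the $\Pin(2)$ symmetry is Kronheimer's (see the account in
\cite{HLSX}). The pointwise bound is that of Kronheimer and Mrowka \cite{KM}.
Truncating to eigenspaces and then applying a theorem of Borsuk--Ulam type is
Furuta's method \cite{Fu}. In its usual form the connection is kept as a variable,
so the action has fixed points, and these are treated by equivariant $K$--theory or,
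for $b^+\le2$, by equivariant cohomology (see \cite{Ko}). Eliminating the connection
is what lets us use Lemma \ref{BU} instead.
\end{rem}

\section{The values of $\delta$ for the spherical 3--manifolds}

We follow the conventions of \cite{FFU,U1}. A spin structure $c$ on the result of
rational surgery on a link $L\subset S^3$ is determined by its restriction to the
exterior of $L$. There it differs from the spin structure of $S^3$ by a homomorphism
$H_1(S^3\setminus L)\to\bz_2$, also denoted by $c$. The homomorphisms that occur are
those satisfying
\begin{equation}\label{extend}
p\,c(m)+q\,c(\ell)\equiv pq\pmod2
\end{equation}
for each component, where $m$, $\ell$ and $p/q$ are its meridian, preferred longitude
and coefficient. This condition says that the quadratic form of the spin structure on
the boundary torus vanishes on the filling slope.

\begin{defn}
Let $L(p,q)$, $p\ne0$, be the $-p/q$ surgery on an unknot with meridian $\mu$. For a
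spin structure $c$ on it, put
\[
\sigma(q,p,\epsilon)=\delta(L(p,q),c),\qquad\text{where }\epsilon=-(-1)^{c(\mu)}.
\]
Both signs $\epsilon$ occur if $p$ is even, and only $\epsilon=-(-1)^q$ if $p$ is odd.
\end{defn}

Passing to the mirror image gives
\begin{equation}\label{odd}
\sigma(-q,p,\epsilon)=\sigma(q,-p,\epsilon)=-\sigma(q,p,\epsilon).
\end{equation}

The Seifert manifold $\{(a_1,b_1),\dots,(a_r,b_r)\}$, with $a_i>0$, is the surgery on
a $0$--framed unknot $K$ and $r$ of its meridian circles $K_i$, with coefficients
$a_i/b_i$. Its Euler number is $e=-\sum b_i/a_i$. Let $h$ and $g_i$ be the meridians
of $K$ and $K_i$, and put $\epsilon_i=-(-1)^{c(g_i)}$. Condition \eqref{extend}
becomes
\begin{equation}\label{seifspin}
a_ic(g_i)+b_ic(h)\equiv a_ib_i,\qquad \sum_i c(g_i)\equiv0\pmod2 .
\end{equation}
In particular $c(h)=0$ as soon as one $a_i$ is even.

\begin{prop}\label{formula}
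If $S=\{(a_1,b_1),\dots,(a_r,b_r)\}$ is spherical and $c(h)=0$, then
\[
\delta(S,c)=\sgn e-\sum_{i=1}^r\sigma(b_i,a_i,\epsilon_i).
\]
\end{prop}

\begin{proof}
Surgery on the $K_i$ alone gives the connected sum $M$ of the lens spaces
$L(a_i,-b_i)$. Attaching a 2--handle along $K$ gives a cobordism $Y$ from $M$ to $S$
with $b_2(Y)=1$. In $H_1(M\setminus K;\bq)$ we have $a_ig_i+b_ih=0$, so the framing
curve of $K$ represents $\sum g_i=eh$. Its linking number with $K$ in $M$ is
therefore $e$, and $\sign Y=\sgn e$.

Let $N$ be the exterior of $K$ in $M$, which is also a part of $S$. Since $c(h)=0$,
the spin structure $c|_N$ extends over $M$, and
$\delta(M)=-\sum\sigma(b_i,a_i,\epsilon_i)$ by \eqref{odd}. The cobordism $Y$ is the
union of $N\times[0,1]$ and a 4--ball, whose boundary consists of
$\partial N\times[0,1]$ and the two filling solid tori. The spin structures on $M$
and $S$ agree on $N$, and a spin structure on $S^3$ extends over the ball, so they
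extend over $Y$. Proposition \ref{filling} now gives
$\sign Y=\delta(S,c)-\delta(M)$.
\end{proof}

The case $r=1$ evaluates the lens space terms themselves.

\begin{prop}\label{lens}
The function $\sigma$ is determined by \eqref{odd} and the following rules.
\begin{enumerate}
\item $\sigma(q,1,\epsilon)=0$.
\item $\sigma(q+p,p,\epsilon)=\sigma(q,p,-\epsilon)$.
\item $\sigma(p,q,-1)+\sigma(q,p,-1)=-\sgn(pq)$ for nonzero coprime $p$, $q$ of
opposite parity.
\end{enumerate}
\end{prop}

\begin{proof}
Rule (1) holds since $L(1,q)=S^3$. For (2), the exterior of the unknot is a solid
torus. A full twist along its meridian disk (a Rolfsen twist \cite[\S5.3]{GS})
changes the slope $-p/q$ to $-p/(q+p)$. It changes the framing of the core by one, so
it interchanges the two spin structures of the solid torus.

For (3) we may assume $p>0$. Take $S=\{(p,q)\}$ with $c(h)=c(g_1)=0$, which satisfies
\eqref{seifspin}. The slam-dunk move \cite[\S5.3]{GS} removes $K_1$ and gives $K$ the
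coefficient $-q/p$. It changes nothing outside a tubular neighborhood of $K$
containing $K_1$. Thus $S=L(q,p)$ with $c(\mu)=c(h)=0$, and
Proposition \ref{formula} is the required identity.

Finally, when $p>1$ we can use (2) to arrange $\epsilon=-1$ and $0<|q|<p$. Then (3)
and \eqref{odd} replace $p$ by $|q|$, and we continue until (1) applies.
\end{proof}

A spherical 3--manifold other than a lens space is Seifert fibered over $S^2$ with
multiplicities $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ \cite{O}. After
normalizing $b_1$ and $b_2$, and reversing the orientation if necessary, it belongs
to one of the two families below. The next statement therefore completes the
determination of $\delta$.

\begin{cor}\label{values}
Let $c$ be any spin structure on $S$.
\begin{enumerate}
\item If $S=\{(2,1),(2,1),(n,b)\}$ with $n\ge2$, then
\[
\delta(S,c)=\sgn e-\epsilon_1-\epsilon_2-\sigma(b,n,\epsilon_3).
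\]
\item If $S=\{(2,1),(3,1),(n,b)\}$ with $n=3,4,5$, define $\beta$ by $|\beta|<n$ and
$\beta\equiv b+n\,c(g_3)\pmod{2n}$. Then
\[
\delta(S,c)=\sgn e+\epsilon_3-2+
\begin{cases}0&\text{if $n=5$ and $\beta=\pm2$},\\ \beta&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
Since $a_1=2$, Proposition \ref{formula} applies. The rules give
$\sigma(p-1,p,-1)=-1+\sigma(p-2,p-1,-1)$ for $p\ge2$, and so
$\sigma(p-1,p,-1)=1-p$. They also give $\sigma(1,4,-1)=-1$ and
$\sigma(2,5,-1)=-1-\sigma(1,2,-1)=0$. It follows that $\sigma(1,2,\epsilon)=\epsilon$,
which proves (1). In (2), condition \eqref{seifspin} forces $\epsilon_2=1$ and
$\epsilon_1=-\epsilon_3$. We have $\sigma(1,3,1)=\sigma(-2,3,-1)=2$ and
$\sigma(b,n,\epsilon_3)=\sigma(\beta,n,-1)$. As $\beta+n$ is odd, the last term is,
up to \eqref{odd}, one of the values just found.
\end{proof}

Substitution gives the tables of \cite[Proposition 6]{U1}. In the first family with
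$e<0$, the choice $(c(g_i))=(0,0,0)$ gives
$1-\sigma(b,n,-1)=\sigma(n,b,-1)+1+\sgn b$, the choice $(1,1,0)$ gives $4$ less, and
$c(g_3)=1$ gives $-1-\sigma(n+b,n,-1)=\sigma(n,n+b,-1)$. In the second family, for
example, the Poincar\'e sphere $\{(2,1),(3,1),(5,-4)\}$ has $\delta=-1-1-2-4=-8$.

\begin{rem}\label{handle}
The rules in Proposition \ref{lens} are due to Fukumoto, Furuta and Ue \cite{FFU},
who define $\sigma$ by a trigonometric sum. Reading off $\delta$ from the vanishing
of an index is the method of \cite{FFU,Sa,U1}. With its lens spaces coned off, our
cobordism plays the role of the orbifold disk bundle used in \cite{FF} for homology
spheres with an even multiplicity; see also \cite{U2,U3}. Proposition \ref{formula}
has the form of Neumann's formula for the invariant $\bar\mu$ \cite{N}. The second
method of computation in \cite[Proposition 8]{U1} identifies $\delta$ with this
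invariant by means of plumbings, and takes the lens space case from \cite{Sa}.
\end{rem}

\section{Acyclic and definite fillings}

We come to the theorem of Ue \cite[Theorem 2]{U1}. Its proof uses only \S1, and \S2
tells us to which $(S,c)$ it applies.

\begin{thm}\label{main}
The following hold for every spherical 3--manifold $S$ and spin structure $c$.
\begin{enumerate}
\item If $\delta(S,c)\ne0$, then for no $k\ge1$ does the connected sum of $k$ copies
of $(S,c)$ bound a $\bq$ acyclic spin 4--manifold. If moreover $S$ is a $\bz_2$
homology sphere, its order in the $\bz_2$ homology cobordism group
$\Theta^3_{\bz_2}$ is infinite.
\item If $|\delta(S,c)|\le18$, then every definite spin 4--manifold $Y$ bounded by
$(S,c)$ has $\sign Y=\delta(S,c)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A $\bq$ acyclic filling has $b^\pm=0$, so Proposition \ref{filling} would give
$k\,\delta(S,c)=0$. The second claim follows because a $\bz_2$ acyclic 4--manifold is
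$\bq$ acyclic and spin, and a $\bz_2$ homology sphere has only one spin structure.

(2) Reversing the orientation if necessary, assume $b^-(Y)=0$. By parts (1) and (3)
of Proposition \ref{filling}, $b^+(Y)=\sign Y=\delta(S,c)-16m$ for an integer
$m\ge0$. If $m\ge1$, then $b^+(Y)\le2$, and part (2) of the same proposition gives
$m\le0$. Hence $m=0$.
\end{proof}

\begin{rem}
The bound $18$ cannot be raised. There is an elliptic $K3$ surface with a section and
a fiber of type $I_{19}$ \cite{Sh}. The section and $18$ components of that fiber
form a linear chain of $19$ spheres of square $-2$. The complement $Y$ of a
neighborhood of the chain is spin, with $b_2(Y)=\sign Y=3$ and
$\partial Y=-L(20,19)$. By Proposition \ref{lens} the two spin structures on
$\partial Y$ have $\delta=19$ and $\delta=-1$. By Proposition \ref{filling}(1), $Y$
induces the one with $\delta=19$.
\end{rem}

\begin{rem}
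Later approaches to such constraints use Floer theory: the Heegaard Floer correction
term \cite{St}, Manolescu's invariant $\kappa$ \cite{M,U3}, or $\Pin(2)$ monopole
Floer homology \cite{L}. They cover more 3--manifolds, but require both the
construction of the Floer invariant and its comparison with $\delta$. We also note
that \cite{U1} records inequalities for arbitrary $b^\pm$ that follow from \cite{FF},
among them one for embedded real projective planes. Those use the full 10/8 theorem.
They are not needed for Theorem \ref{main} or for the values of $\delta$, and we have
not reproved them.
\end{rem}

\begin{thebibliography}{HLSX}
\bibitem[B]{B} W. L. Baily, \emph{The decomposition theorem for $V$--manifolds},
Amer. J. Math. 78 (1956), 862--888.
\bibitem[D]{D} S. K. Donaldson, \emph{Connections, cohomology and the intersection
forms of 4--manifolds}, J. Differential Geom. 24 (1986), 275--341.
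\bibitem[FF]{FF} Y. Fukumoto, M. Furuta, \emph{Homology 3--spheres bounding acyclic
4--manifolds}, Math. Res. Lett. 7 (2000), 757--766.
\bibitem[FFU]{FFU} Y. Fukumoto, M. Furuta, M. Ue, \emph{$W$--invariants and
Neumann--Siebenmann invariants for Seifert homology 3--spheres}, Topology Appl. 116
(2001), 333--369.
\bibitem[Fu]{Fu} M. Furuta, \emph{Monopole equation and the $11/8$--conjecture},
Math. Res. Lett. 8 (2001), 279--291.
\bibitem[GS]{GS} R. Gompf, A. Stipsicz, \emph{4--manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.
\bibitem[HLSX]{HLSX} M. Hopkins, J. Lin, X. D. Shi, Z. Xu, \emph{Intersection forms
of spin 4--manifolds and the $\Pin(2)$--equivariant Mahowald invariant},
arXiv:1812.04052.
\bibitem[K1]{K1} T. Kawasaki, \emph{The signature theorem for $V$--manifolds},
Topology 17 (1978), 75--83.
\bibitem[K2]{K2} T. Kawasaki, \emph{The index of elliptic operators over
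$V$--manifolds}, Nagoya Math. J. 84 (1981), 135--157.
\bibitem[Ko]{Ko} H. Konno, \emph{Gauge theory for families}, arXiv:2604.15071.
\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, \emph{The genus of embedded surfaces in
the projective plane}, Math. Res. Lett. 1 (1994), 797--808.
\bibitem[L]{L} F. Lin, \emph{The surgery exact triangle in $\Pin(2)$--monopole Floer
homology}, arXiv:1504.01993.
\bibitem[M]{M} C. Manolescu, \emph{On the intersection forms of spin four-manifolds
with boundary}, Math. Ann. 359 (2014), 695--728.
\bibitem[N]{N} W. Neumann, \emph{An invariant of plumbed homology spheres}, in
Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 125--144.
\bibitem[O]{O} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291,
Springer, 1972.
\bibitem[Sa]{Sa} N. Saveliev, \emph{Fukumoto--Furuta invariants of plumbed homology
3--spheres}, Pacific J. Math. 205 (2002), 465--490.
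\bibitem[Sh]{Sh} T. Shioda, \emph{The elliptic $K3$ surfaces with a maximal singular
fibre}, C. R. Math. Acad. Sci. Paris 337 (2003), 461--466.
\bibitem[St]{St} A. Stipsicz, \emph{On the $\bar\mu$--invariant of rational surface
singularities}, Proc. Amer. Math. Soc. 136 (2008), 3815--3823.
\bibitem[U1]{U1} M. Ue, \emph{On the intersection forms of spin 4--manifolds bounded
by spherical 3--manifolds}, Algebr. Geom. Topol. 1 (2001), 549--578.
\bibitem[U2]{U2} M. Ue, \emph{The Neumann--Siebenmann invariant and Seifert surgery},
Math. Z. 250 (2005), 475--493.
\bibitem[U3]{U3} M. Ue, \emph{Constraints on intersection forms of spin 4--manifolds
bounded by Seifert rational homology 3--spheres in terms of $\bar\mu$ and $\kappa$
invariants}, arXiv:2206.05412.
\end{thebibliography}
\end{document}
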